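# A short proof of the low-SNR entropy expansion for one-bit quantized vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mezghani, Nossek and Swindlehurst expanded the entropy of $\operatorname{sign}(\varepsilon x+\eta)$ to order $\varepsilon^4$, for Gaussian noise $\eta$ and a proper complex vector $x$ with more than four moments. We give a short elementary proof. We compare the output law with the product of its own marginals, instead of the uniform law. The multivariate fourth-order calculation then reduces to a scalar Taylor expansion and one sum of squares. The proof needs only three moments, which is optimal, and it also covers improper signals.

## 1. The theorem, earlier work, and what is new

Let $X$ be a random vector in $\mathbb R^n$. Let $Z_1,\dots,Z_n$ be i.i.d. $\mathcal N(0,\tfrac12)$ and independent of $X$. For $\varepsilon>0$ put

$$
R_i=\operatorname{sign}(\varepsilon X_i+Z_i),\qquad
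\mu_i=\mathbb E X_i,\qquad \tau_i=\mathbb E X_i^3,\qquad K_{ij}=\operatorname{Cov}(X_i,X_j).
$$

Entropies are in nats, $\|\cdot\|$ is the Euclidean norm, and limits are taken as $\varepsilon\to0$ with $n$ fixed.

The complex model $\operatorname{sign}(\varepsilon x+\eta)$, with $x\in\mathbb C^N$ and $\eta\sim\mathcal{CN}(0,I_N)$, is the case $n=2N$, $X=(\operatorname{Re}x,\operatorname{Im}x)$. Write $C$ for the Hermitian covariance matrix of $x$, and $C^\circ$ for $C$ with its diagonal set to zero. The vector $x$ is *proper* if $\mathbb E[xx^{\mathsf T}]=\mathbb E[x]\,\mathbb E[x]^{\mathsf T}$.

### The known result

The main theorem of Mezghani, Nossek and Swindlehurst [1, Theorem 1] assumes that $x$ is proper and has a finite moment of order $4+\alpha$ for some $\alpha>0$. It concludes that

$$
\begin{aligned}
H(R)={}&2N\ln2-\frac{2}{\pi}\varepsilon^2\sum_i\mu_i^2\\
&-\varepsilon^4\Big(\frac{2}{\pi^2}\operatorname{tr}\big[(C^\circ)^2\big]-\frac{4}{3\pi}\sum_i\mu_i\tau_i+\frac{4}{3\pi^2}\sum_i\mu_i^4\Big)+o(\varepsilon^4).
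\end{aligned}\tag{1}
$$

Formula (1) corrects one misprint. The statement in [1] writes $\sum_i\mu_i\tau_i$ as an $\ell^1$ norm, which literally means $\sum_i|\mu_i\tau_i|$. The calculation in the appendix of [1] gives the signed sum, and the version with absolute values is false (Section 3.1).

The only earlier proof of (1) that I know is the one in [1]. It expands $-\sum_r P(r)\ln P(r)$ to fourth order about the uniform law and computes three derivatives of Gaussian orthant integrals. It then evaluates five sums over the discrete cube, three of which recombine into the covariance term. Mezghani and Nossek had earlier obtained mutual-information expansions for coherent channels [2] and for noncoherent Gaussian fading [3]. In [3] the signal is centred, so a quadratic expansion about the uniform law suffices.

### What is new

The contribution is the proof in Section 2, which gives the following stronger statement.

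**Theorem.** *If $\mathbb E\|X\|^3<\infty$, then*

$$
H(R)=n\ln 2-A\varepsilon^2-B\varepsilon^4+o(\varepsilon^4),\tag{2}
$$

*where*

$$
A=\frac2\pi\sum_i\mu_i^2,\qquad
B=\frac{8}{\pi^2}\sum_{i<j}K_{ij}^2-\frac{4}{3\pi}\sum_i\mu_i\tau_i+\frac{4}{3\pi^2}\sum_i\mu_i^4 .
$$

*For a proper complex vector, (2) is (1).*

The law of $R$ is in general at distance of order $\varepsilon$ from the uniform law, but it is within $O(\varepsilon^2)$ of the product of its marginals. About that product, a quadratic approximation is already accurate to order $\varepsilon^4$. This removes the orthant integrals, their derivatives, and the recombination of terms. The only sum over the cube left to evaluate follows from orthonormality.

The ingredients are classical. Identity (4) below is Watanabe's total-correlation identity [4]. Expanding a binary law about the product of its marginals goes back to Bahadur [5]. The approximation "marginal entropies minus half the sum of squared correlations" appears for pairwise maximum-entropy models in Sessak and Monasson [6]; see also [7]. The conditional product formula behind (3) is recorded in [1, Section II], but is not used there to prove (1). The proof below assumes no result from these papers.

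Section 3 shows that three moments are optimal, and adds a uniform error bound and a conditional version. The proof of the theorem does not depend on that section.

## 2. Proof of the theorem

Put $a=2/\sqrt\pi$ and $\operatorname{erf}(t)=a\int_0^te^{-s^2}\,ds$. Define

$$
T_i=\mathbb E[R_i\mid X]=\operatorname{erf}(\varepsilon X_i),\qquad m_i=\mathbb E T_i,
$$

and note that $|T_i|\le\min(1,\,a\varepsilon|X_i|)$. Given $X$, the bits $R_i$ are independent. So the law $P$ of $R$ and the product $Q$ of its marginals are

$$
P(r)=2^{-n}\,\mathbb E\prod_i(1+r_iT_i),\qquad Q(r)=2^{-n}\prod_i(1+r_im_i),\qquad r\in\{\pm1\}^n.\tag{3}
$$

Since $-\sum_rP(r)\ln Q(r)=\sum_iH(R_i)$, we have

$$
H(R)=\sum_iH(R_i)-D,\qquad D=\sum_rP(r)\ln\frac{P(r)}{Q(r)}.\tag{4}
$$

**Step 1: single bits.** Write $\operatorname{erf}(t)=at-\frac a3t^3g(t)$, with $g(0)=1$. The function $g$ is continuous, and $0\le g\le1$ because $0\le1-e^{-s^2}\le s^2$. Dominated convergence gives

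$$
m_i=a\mu_i\varepsilon-\frac a3\tau_i\varepsilon^3+o(\varepsilon^3).\tag{5}
$$

A $\pm1$ variable with mean $m$ has entropy $\ln2-\frac{m^2}{2}-\frac{m^4}{12}+O(m^6)$. Therefore

$$
H(R_i)=\ln2-\frac{a^2}{2}\mu_i^2\,\varepsilon^2+\Big(\frac{a^2}{3}\mu_i\tau_i-\frac{a^4}{12}\mu_i^4\Big)\varepsilon^4+o(\varepsilon^4).\tag{6}
$$

**Step 2: dependence between bits.** We have $T_i/\varepsilon\to aX_i$ and $|T_i/\varepsilon|\le a|X_i|$. Dominated convergence gives

$$
c_{ij}:=\operatorname{Cov}(T_i,T_j)=a^2K_{ij}\,\varepsilon^2+o(\varepsilon^2).\tag{7}
$$

Multiply out the two products in (3). Their constant and linear terms agree. Every term of degree at least three is $O(\varepsilon^3)$: in $Q$ because $m_i=O(\varepsilon)$, and in $P$ by bounding three factors by $a\varepsilon\|X\|$ and the rest by $1$. Hence

$$
2^n\big(P(r)-Q(r)\big)=\sum_{i<j}c_{ij}\,r_ir_j+O(\varepsilon^3).\tag{8}
$$

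Thus $P-Q=O(\varepsilon^2)$, while $Q=2^{-n}+O(\varepsilon)$. Expanding the logarithm gives

$$
P\ln\frac PQ=(P-Q)+\frac{(P-Q)^2}{2Q}+O(\varepsilon^6)=(P-Q)+2^{n-1}(P-Q)^2+O(\varepsilon^5).
$$

Sum over $r$. The terms $P-Q$ sum to zero, and the functions $r_ir_j$ with $i<j$ are orthonormal under the uniform law. So (8) and (7) give

$$
D=\frac12\sum_{i<j}c_{ij}^2+O(\varepsilon^5)=\frac{a^4}{2}\,\varepsilon^4\sum_{i<j}K_{ij}^2+o(\varepsilon^4).\tag{9}
$$

Substituting (6), (9) and $a^2=4/\pi$ into (4) proves (2).

**Complex notation.** Split $K$ into blocks according to $u=\operatorname{Re}x$ and $v=\operatorname{Im}x$. Then $\operatorname{Re}C=K_{uu}+K_{vv}$ and $\operatorname{Im}C=K_{vu}-K_{uv}$. Properness says that $K_{uu}=K_{vv}$ and $K_{uv}=-K_{vu}$, so

$$
K=\frac12\begin{pmatrix}\operatorname{Re}C&-\operatorname{Im}C\\ \operatorname{Im}C&\operatorname{Re}C\end{pmatrix}.
$$

The diagonal of $C$ is real. Hence $\sum_{i<j}K_{ij}^2=\frac14\sum_{k\ne l}|C_{kl}|^2=\frac14\operatorname{tr}[(C^\circ)^2]$, and (2) becomes (1). ∎

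## 3. Complements

### 3.1 The third-moment term must be signed

Let $N=1$. Let the real and imaginary parts of $x$ be independent, each equal to $1$ with probability $3/4$ and to $-2$ with probability $1/4$. Then $x$ is bounded and proper, with $\mu_i=1/4$ and $\tau_i=-5/4$. So

$$
\sum_i\mu_i\tau_i=-\frac58,\qquad \sum_i|\mu_i\tau_i|=\frac58 .
$$

By the theorem, the formula with absolute values is off by $\frac{5}{3\pi}\varepsilon^4+o(\varepsilon^4)$. The two versions agree exactly when every $\mu_i\tau_i\ge0$. This includes centred signals and deterministic signals, so the misprint does not affect Theorems 2 and 5 of [1].

### 3.2 The exponent three is optimal

Let $n=1$, and let $X$ have density $3t^{-4}$ on $[1,\infty)$. All moments of order less than $3$ are finite, $\mu=3/2$, and $\mathbb EX^3=\infty$. Since $0\le m\le a\mu\varepsilon$,

$$
\begin{aligned}
H(R)-\ln2+A\varepsilon^2
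&=\tfrac12(a\mu\varepsilon-m)(a\mu\varepsilon+m)+O(\varepsilon^4)\\
&\ge\frac{a^2\mu}{6}\,\varepsilon^4\,\mathbb E\big[X^3g(\varepsilon X)\big]+O(\varepsilon^4).
\end{aligned}
$$

The last expectation tends to infinity by Fatou's lemma. So (2) fails for every finite $B$. Two independent copies of $X$, taken as real and imaginary parts, give a proper complex example.

### 3.3 A uniform remainder

The moment hypothesis in [1] is written as a bound, $\mathbb E\|x\|_4^{4+\alpha}<\delta$. The next statement shows that the remainder in (1) is $O(\varepsilon^5)$ uniformly over every such class.

**Proposition.** *Suppose $\mathbb E\|X\|^4<\infty$. Put $s=\varepsilon(\mathbb E\|X\|^4)^{1/4}$ and $\Delta=H(R)-n\ln2+A\varepsilon^2+B\varepsilon^4$. Then for all $\varepsilon>0$,*

$$
|\Delta|\le\kappa_n\min(s^4,s^5),
$$

*where $\kappa_n$ depends only on $n$.*

*Proof.* The case $X=0$ is trivial. Both $\Delta$ and $s$ depend only on the law of $\varepsilon X$, so we may rescale to have $\mathbb E\|X\|^4=1$ and $s=\varepsilon$. Every $O$-term in Section 2 then has a constant depending only on $n$, for $\varepsilon$ below a threshold $\varepsilon_n>0$ that depends only on $n$.

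The $o$-terms all come from (5) and (7). Since $\operatorname{erf}$ has a bounded fourth derivative, the error in (5) is uniformly $O(\varepsilon^4)$. The bounds $|T_i-a\varepsilon X_i|\le\frac a3\varepsilon^3|X_i|^3$ and $|T_j|\le a\varepsilon|X_j|$ give

$$
|T_iT_j-a^2\varepsilon^2X_iX_j|\le\tfrac23a^2\varepsilon^4\|X\|^4 .
$$

Together with (5), this shows that the error in (7) is uniformly $O(\varepsilon^4)$. The errors in (6) and (9) are therefore uniformly $O(\varepsilon^5)$, which proves the claim for $\varepsilon\le\varepsilon_n$.

For $\varepsilon>\varepsilon_n$, use $|\Delta|\le n\ln2+A\varepsilon^2+|B|\varepsilon^4$. Here $A$ and $|B|$ are bounded in terms of $n$, so enlarging $\kappa_n$ completes the proof. ∎

### 3.4 Conditional entropy and mutual information

The applications in [1] also use a conditional form of (1). This requires averaging the remainder, which the proposition justifies.

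**Corollary.** *Let $(W,X)$ be independent of the noise, with $\mathbb E\|X\|^4<\infty$. Let $A_W$ and $B_W$ be the coefficients in (2) for the conditional law of $X$ given $W$. Then*

$$
H(R\mid W)=n\ln2-\varepsilon^2\,\mathbb EA_W-\varepsilon^4\,\mathbb EB_W+o(\varepsilon^4),
$$

*and hence*

$$
I(W;R)=\varepsilon^2(\mathbb EA_W-A)+\varepsilon^4(\mathbb EB_W-B)+o(\varepsilon^4).
$$

*Proof.* Put $M=\mathbb E[\|X\|^4\mid W]$. The coefficients $A_W$ and $B_W$ are integrable, being bounded in absolute value by constant multiples of $M^{1/2}$ and $M$. By the proposition, the conditional remainder satisfies

$$
|\Delta_W|/\varepsilon^4\le\kappa_n\min(M,\varepsilon M^{5/4}).
$$

The right side tends to zero almost surely and is dominated by the integrable variable $\kappa_nM$. So its expectation tends to zero. ∎

Two special cases recover Theorems 2 and 5 of [1], with four moments in place of $4+\alpha$. In both, $x$ is the noiseless received vector and $\varepsilon^{-2}$ is the noise variance.

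If $x$ is centred and proper, taking $W=x$ gives

$$
I(x;R)=\frac2\pi\varepsilon^2\operatorname{tr}C-\varepsilon^4\Big(\frac2{\pi^2}\operatorname{tr}\big[(C^\circ)^2\big]+\frac4{3\pi}\Big(1-\frac1\pi\Big)\sum_i\mathbb EX_i^4\Big)+o(\varepsilon^4).
$$

If, given the channel input $W$, the vector $x$ is centred and proper with covariance $C_W$, then

$$
I(W;R)=\frac2{\pi^2}\varepsilon^4\Big(\mathbb E\operatorname{tr}\big[(C_W^\circ)^2\big]-\operatorname{tr}\big[(\mathbb EC_W^\circ)^2\big]\Big)+o(\varepsilon^4).
$$
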